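\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\oPsi}{\overline{\Psi}}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs of Park's estimates for uniformly-rotating vortex patches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give elementary proofs, with explicit constants, of the three quantitative estimates of J.~Park for simply-connected rotating vortex patches. A non-radial patch of area $\pi$ with angular velocity $\Omega>0$ reaches distance at least $\frac14\Omega^{-1/2}$ from the center of rotation; no smallness of $\Omega$ is needed. If the patch is $m$-fold symmetric with $m\ge3$, then $\frac12-\Omega\le\frac5m$. For $m\ge50$, the boundary of every patch on the $m$-fold bifurcation curve lies within $\frac{160}{m}$ of the unit circle.
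\end{abstract}

\section{Introduction}

The vorticity $\omega$ of an ideal incompressible fluid in the plane evolves by
\[
\partial_t\omega+\nabla^\perp(\omega*\mathcal N)\cdot\nabla\omega=0,\qquad \mathcal N(x):=\frac1{2\pi}\log|x|.
\]
A bounded domain $D$ is a uniformly-rotating patch with angular velocity $\Omega$ if $\omega(\cdot,t)=1_{e^{i\Omega t}D}$ is a weak solution. Disks centered at the origin rotate with every $\Omega$, and Kirchhoff's ellipse with semi-axes $a,b$ rotates with $\Omega=\frac{ab}{(a+b)^2}$. Patches with $m$-fold symmetry were computed by Deem--Zabusky \cite{DZ}. They were constructed by Burbea \cite{Bu} and Hmidi--Mateu--Verdera \cite{HMV} as curves bifurcating from the disk at $\Omega=\frac{m-1}{2m}$, and Hassainia--Masmoudi--Wheeler \cite{HMW} continued these curves globally. Huang--Tong--Zheng \cite{HTZ} recently constructed $m$-fold patches with right-angled corners for $m\ge12$.

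In the other direction, the results of Fraenkel \cite{Fr}, Hmidi \cite{Hm} and G\'omez-Serrano--Park--Shi--Yao \cite{GPSY} confine the angular velocity of a non-circular simply-connected patch to $(0,\frac12)$. Inside this interval, Park \cite{Pa} proved three estimates that relate $\Omega$ to the shape of the patch, and Y.~Huang \cite{Hu} proved rigidity results for patches close to a disk in measure. See \cite{Hm2} for a recent account of the subject.

\subsection{Main results}

Our purpose is to prove all three of Park's estimates by short, self-contained arguments. As in \cite{Pa}, $D$ always denotes a bounded simply-connected domain with $C^2$ boundary. Such a domain rotates with angular velocity $\Omega$ when, for some constant $C_D$, the relative stream function satisfies
\begin{equation}\label{patch}
\Psi:=1_D*\mathcal N-\frac\Omega2|x|^2-C_D=0\quad\text{on }\partial D.
\end{equation}
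We then call $(D,\Omega)$ a solution to \eqref{patch}. Dilating $D$ gives another solution with the same $\Omega$. We write
\[
r_{min}:=\min_{x\in\partial D}|x|,\qquad r_{max}:=\max_{x\in\partial D}|x|,
\]
and we call $D$ non-radial if it is not a disk centered at the origin, that is, if $r_{min}<r_{max}$.

\subsubsection{Slowly rotating patches}

The first estimate says that a non-radial patch can rotate slowly only if it is long.

\begin{theorem}\label{thm1}
If $(D,\Omega)$ is a solution to \eqref{patch} with $\Omega>0$ and $D$ is non-radial, then
\[
r_{max}\ge\frac14\sqrt{\frac{|D|}{\pi\Omega}}.
\]
\end{theorem}

\begin{rem}
For $|D|=\pi$ this gives \cite[Theorem 1.1]{Pa}, namely $r_{max}>\kappa_0\Omega^{-1/2}$ for $0<\Omega<\Omega_0$, with any $\kappa_0<\frac14$ and any $\Omega_0$. For an ellipse with semi-axes $a>b$, the square root equals $a+b$ and $r_{max}=a$. Hence the power of $\Omega$ is optimal, and the best constant in Theorem~\ref{thm1} lies between $\frac14$ and $\frac12$.
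\end{rem}

\subsubsection{Symmetric patches}

A domain is $m$-fold symmetric if $e^{2\pi i/m}D=D$. The next result is \cite[Theorem 1.3]{Pa} with explicit constants.

\begin{theorem}\label{thm2}
If $(D,\Omega)$ is a solution to \eqref{patch} and $D$ is non-radial and $m$-fold symmetric for some $m\ge3$, then
\[
\frac12-\Omega\le\frac5m.
\]
\end{theorem}

The last estimate concerns patches with the following shape:
\begin{itemize}
\item[(a)] $D=\{re^{i\theta}:0\le r<1+u(\theta),\ \theta\in\T\}$, where $u\in C^2(\T)$ and $u>-1$;
\item[(b)] $u$ is even, $\frac{2\pi}m$-periodic, and strictly decreasing on $[0,\frac\pi m]$.
\end{itemize}

\begin{theorem}\label{thm3}
If $(D,\Omega)$ is a solution to \eqref{patch} with $\Omega<\frac12$, and (a), (b) hold for some $m\ge50$, then
\[
r_{max}\le\Big(1+\frac{160}m\Big)r_{min}.
\]
If moreover $\int_\T u\,d\theta=0$, then $\|u\|_{L^\infty(\T)}\le\frac{160}m$.
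\end{theorem}

Theorem 1.4 of \cite{Pa} asserts that $\|u\|_{L^\infty}\le\frac cm$, for large $m$, along curves of solutions with the properties established in \cite{HMW}. Such a curve starts at $u=0$. Its other points satisfy (a) and (b), with $\Omega\in(0,\frac12)$ and with $u$ a series in $\cos(nm\theta)$, $n\ge1$. Theorem~\ref{thm3} therefore contains that result, and it does not require the patch to lie on a curve.

\paragraph{Idea of the proofs.}
Let $h\in C^1(\overline D)$ be the harmonic function in $D$ with boundary values $|x|^2$, and put $\lambda:=\frac12-\Omega$. For a solution to \eqref{patch},
\begin{equation}\label{inside}
\Psi=\frac\lambda2\big(|x|^2-h\big)\quad\text{in }D,
\end{equation}
because both sides have Laplacian $2\lambda$ and vanish on $\partial D$.

Like Park's proof, our proof of Theorem~\ref{thm1} begins with an identity from \cite{GPSY}, which we rederive from \eqref{inside}. Park combines it with the sharp quantitative Saint-Venant inequality of Brasco--De Philippis--Velichkov \cite{BDV}. He then excludes nearly circular patches by proving that they are star-shaped, constructing a transport map and applying Loeper's estimate \cite{Lo}. We replace all of these steps by one inequality, Proposition~\ref{key}, which needs no case distinction. In terms of the Taylor coefficients of a Riemann map of $D$, the Saint-Venant deficit is a multiple of the squared norm of an array $W$ of $2\times2$ minors. The inequality follows by applying an operator of norm at most $r_{max}$ to two different indices of $W$ and subtracting.

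The formula for the deficit is not new. The coefficient formula for torsional rigidity, together with Davenport's deduction of Saint-Venant's inequality from it, is in P\'olya--Szeg\H o \cite{PS}. A version in terms of the Hankel matrix of the coefficients is given by Wang \cite[Proposition 14.1]{Wa}. What we add is the lower bound for $\|W\|$.

For Theorems~\ref{thm2} and~\ref{thm3} we follow Park in splitting $\Psi$ into its circular mean $\oPsi$ and a remainder. The gain that $m$-fold symmetry gives for the remainder goes back to Elgindi and Elgindi--Jeong; see \cite{EJ}. We observe that only the annulus $r_{min}<|x|<r_{max}$ contributes to the remainder, so that its size is controlled by the width of this annulus. Evaluating $\oPsi$ at two radii then gives Theorem~\ref{thm2}, without star-shapedness or a transport estimate. Theorem~\ref{thm3} also follows by evaluating $\oPsi$ at two radii, once a barrier has been used to bound $h(0)$. No estimate on the slope of $\partial D$ is needed, and none of the three theorems depends on another.

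\paragraph{Notations.}
We identify $\R^2$ with $\mathbb C$ and set $\T:=\R/2\pi\mathbb Z$ and $\N:=\{0,1,2,\dots\}$. The open disk of radius $r$ about the origin is $B_r$, and $B:=B_1$. For arrays indexed by $\N^d$, we write $\langle Y,Z\rangle:=\sum Y\overline Z$ and $\|Y\|^2:=\langle Y,Y\rangle$. In the proofs, $R$ stands for $r_{max}$.

\section{The estimate for slowly rotating patches}

In this section we prove Theorem~\ref{thm1}. The equation \eqref{patch} enters only through two known identities, the second of which is a form of the identity in \cite{GPSY}.

\begin{lemma}\label{identities}
If $(D,\Omega)$ is a solution to \eqref{patch}, then
\[
\Omega\int_Dx\,dx=0\qquad\text{and}\qquad\int_D|x|^2dx-\frac{|D|^2}{2\pi}=\frac\lambda2\int_D|\nabla h|^2dx.
\]
\end{lemma}

\begin{proof}
Let $\psi:=1_D*\mathcal N$, so that $\nabla\psi(x)=\frac1{2\pi}\int_D\frac{x-y}{|x-y|^2}dy$. Symmetrizing in $x$ and $y$ gives
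\[
\int_D\nabla\psi\,dx=0,\qquad\int_Dx\cdot\nabla\psi\,dx=\frac{|D|^2}{4\pi}.
\]
Since $\Psi=0$ on $\partial D$, the field $\nabla\Psi=\nabla\psi-\Omega x$ has integral zero over $D$. This proves the first identity. By \eqref{inside} we have $2\nabla\psi=x-\lambda\nabla h$ in $D$, hence
\[
\frac{|D|^2}{2\pi}=\int_D|x|^2dx-\lambda\int_Dx\cdot\nabla h\,dx.
\]
Finally, $\int_D(2x-\nabla h)\cdot\nabla h\,dx=0$, because $h$ is harmonic and $|x|^2-h$ vanishes on $\partial D$.
\end{proof}

The other ingredient is purely geometric. It is proved in the next subsection.

\begin{prop}\label{key}
If $\int_Dx\,dx=0$, then
\[
\int_D|x|^2dx-\frac{|D|^2}{2\pi}\le\frac14\Big(1-\frac{|D|}{8\pi R^2}\Big)\int_D|\nabla h|^2dx.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Since $\Omega>0$, Lemma~\ref{identities} shows that Proposition~\ref{key} applies. Since $D$ is non-radial, $h$ is not constant. The lemma and the proposition therefore give
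\[
1-2\Omega=2\lambda\le1-\frac{|D|}{8\pi R^2},
\]
that is, $16\pi\Omega R^2\ge|D|$.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}

Let $\phi(w)=\sum_{n\ge0}a_nw^n$ be a conformal map of $B$ onto $D$. As $\partial D$ is a $C^2$ Jordan curve, $\phi$ and $\phi'$ extend continuously to $\overline B$ by Kellogg's theorem \cite[Chapter 3]{Po}. Thus $\sum n^2|a_n|^2<\infty$, and so $\sum|a_n|<\infty$. By Young's inequality for convolutions, all the series below converge absolutely. Write
\[
|\phi(e^{i\theta})|^2=\sum_{n\in\mathbb Z}c_ne^{in\theta},\qquad c_n=\overline{c_{-n}}=\sum_{p\ge0}\overline{a_p}\,a_{n+p}\quad(n\ge0).
\]
For $j,k,l,n\in\N$, define
\[
\Gamma_{jk}:=a_{j+k+1},\qquad X_{jk}:=c_{j+k+1},\qquad W_{jkln}:=\Gamma_{jk}\Gamma_{ln}-\Gamma_{jl}\Gamma_{kn}.
\]
These arrays encode all the integrals in the proposition.

\begin{lemma}\label{dictionary}
We have
\begin{gather}
|D|=\pi\|\Gamma\|^2,\qquad\int_D|\nabla h|^2dx=4\pi\|X\|^2,\qquad\int_D(x_1+ix_2)\,dx=\pi\langle\Gamma,X\rangle,\label{dict1}\\
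\int_D|x|^2dx-\frac{|D|^2}{2\pi}=\pi\|X\|^2-\frac\pi4\|W\|^2.\label{dict2}
\end{gather}
\end{lemma}

\begin{proof}
Each $n\ge1$ can be written as $j+k+1$ in exactly $n$ ways. So \eqref{dict1} amounts to the area formula, the conformal invariance of the Dirichlet integral, and Green's formula:
\[
|D|=\pi\sum_{n\ge1}n|a_n|^2,\qquad
\int_D|\nabla h|^2dx=2\pi\sum_{n\in\mathbb Z}|n||c_n|^2,
\]
\[
\int_D(x_1+ix_2)\,dx=\frac1{2i}\oint_{\partial D}|z|^2dz=\pi\sum_{n\ge1}na_n\overline{c_n}.
\]

For \eqref{dict2}, let $\sum'$ denote the sum over all $p,q,s,t\in\N$ with $p+q=s+t$. Then
\[
\int_D|x|^2dx=\frac14\int_B|(\phi^2)'|^2=\frac\pi4{\sum}'(p+q)\,a_pa_q\overline{a_sa_t}.
\]
Put $\mu:=\min\{p,q,s,t\}$. Considering whether $p$ lies below, between or above $s$ and $t$, we see that
\[
p+q=|p-s|+|p-t|+2\mu.
\]
Each of the first two terms contributes $\sum_{n\in\mathbb Z}|n|c_nc_{-n}=2\|X\|^2$ to the sum. Next, $\mu$ is the number of $(j,k,l,n)\in\N^4$ with
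\[
j+k+1=p,\qquad l+n+1=q,\qquad j+l+1=s,\qquad k+n+1=t.
\]
Indeed, by symmetry we may assume $\mu=p$, and then each $j$ with $0\le j<p$ gives exactly one solution. Hence
\[
2{\sum}'\mu\,a_pa_q\overline{a_sa_t}=2\sum_{j,k,l,n}\Gamma_{jk}\Gamma_{ln}\overline{\Gamma_{jl}\Gamma_{kn}}=2\|\Gamma\|^4-\|W\|^2,
\]
where the middle sum is real because exchanging $k$ and $l$ conjugates it. Altogether,
\[
\int_D|x|^2dx=\frac\pi4\big(4\|X\|^2+2\|\Gamma\|^4-\|W\|^2\big),
\]
which is \eqref{dict2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
For $\xi\in\ell^2(\N)$ and $j\in\N$, set $(T\xi)_j:=\sum_{p\ge0}\overline{a_p}\,\xi_{j+p}$. This is the $j$-th Fourier coefficient of $\overline{\phi(e^{i\theta})}\sum_k\xi_ke^{ik\theta}$. Since $|\phi|\le R$, Parseval's identity gives $\|T\xi\|\le R\|\xi\|$. Let $T_1$ and $T_3$ denote $T$ acting on the first and on the third index of an array in $\ell^2(\N^4)$. They also have norm at most $R$.

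Applying $T$ to either index of $\Gamma$ produces $X$. Therefore
\[
(T_1W)_{jkln}=X_{jk}\Gamma_{ln}-X_{jl}\Gamma_{kn},\qquad
(T_3W)_{jkln}=\Gamma_{jk}X_{ln}-X_{jl}\Gamma_{kn}.
\]
The last terms cancel when we subtract, so
\[
4R^2\|W\|^2\ge\|T_1W-T_3W\|^2=\sum_{j,k,l,n}|X_{jk}\Gamma_{ln}-\Gamma_{jk}X_{ln}|^2=2\|\Gamma\|^2\|X\|^2-2|\langle\Gamma,X\rangle|^2.
\]
By \eqref{dict1} and the hypothesis, $\langle\Gamma,X\rangle=0$. Thus $\|W\|^2\ge\frac{|D|}{2\pi R^2}\|X\|^2$. Inserting this in \eqref{dict2}, and using $\pi\|X\|^2=\frac14\int_D|\nabla h|^2dx$, proves the proposition.
\end{proof}

\section{The estimates for symmetric patches}

Throughout this section, $(D,\Omega)$ is a solution to \eqref{patch}, and $D$ is non-radial and $m$-fold symmetric with $m\ge3$. We first derive two formulae for $\Psi$. Theorems~\ref{thm2} and~\ref{thm3} are then proved in one subsection each.

The rotation by $\frac{2\pi}m$ maps the topological disk $\overline D$ to itself, so $0\in\overline D$ by Brouwer's theorem. Also $0\notin\partial D$, since the rotation would have to fix the outer normal there. After a dilation we may thus assume that
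\[
r_{min}=1<R,\qquad B\subset D\subset B_R.
\]
Let $E_\rho:=\{\eta\in\T:\rho e^{i\eta}\in D\}$, and let $V(\rho):=1-\frac{|E_\rho|}{2\pi}$ be the fraction of $\partial B_\rho$ lying outside $D$. Let $\oPsi(r)$ be the mean of $\Psi$ over $\partial B_r$. Finally, put
\[
q=q(r,\rho):=\min\Big\{\frac r\rho,\frac\rho r\Big\}^m,\qquad
K(q,\alpha):=\log|1-qe^{i\alpha}|=-\sum_{n\ge1}\frac{q^n}n\cos n\alpha.
\]
Closely related forms of the following formulae are used in \cite{Pa} and \cite{HTZ}.

\begin{lemma}\label{formulae}
For $r\ge1$ and $\theta\in\T$,
\begin{align}
\oPsi(r)&=\frac\lambda2\big(r^2-h(0)\big)-\int_1^rV(\rho)\,\rho\log\frac r\rho\,d\rho,\label{mean}\\
\Psi(re^{i\theta})-\oPsi(r)&=\frac1{2\pi m}\int_1^R\int_{E_\rho}K\big(q,m(\theta-\eta)\big)\,d\eta\,\rho\,d\rho.\label{osc}
\end{align}
\end{lemma}

\begin{proof}
For $r=1$, \eqref{mean} follows from \eqref{inside} and the mean value property. Since $\Delta\Psi=2\lambda-1_{\R^2\setminus D}$, the divergence theorem gives $r\oPsi{}'(r)=\lambda r^2-\int_1^rV(\rho)\rho\,d\rho$. Integrating this proves \eqref{mean}.

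Let $x=re^{i\theta}$ and $y=\rho e^{i\eta}$. By the symmetry of $D$, the kernel $\log|x-y|$ in $1_D*\mathcal N$ may be replaced by
\[
\frac1m\sum_{j=1}^m\log|x-e^{2\pi ij/m}y|=\frac1m\log|x^m-y^m|=\log\max\{r,\rho\}+\frac1mK\big(q,m(\theta-\eta)\big).
\]
On the right, the first term is independent of $\theta$. The second has mean zero in $\theta$. It also has mean zero in $\eta$, so it receives no contribution from $\rho<1$, where $E_\rho=\T$. This proves \eqref{osc}.
\end{proof}

To use \eqref{mean}, we note that for $0<a\le b$,
\begin{equation}\label{elementary}
\frac{(b-a)^2}4\le\int_a^b\rho\log\frac b\rho\,d\rho\le\frac{(b-a)^2}2.
\end{equation}
Both bounds come from $\log t\le t-1$. For the upper bound apply it to the integrand, and for the lower bound apply it to the value $\frac{b^2-a^2}4-\frac{a^2}2\log\frac ba$ of the integral.

\subsection{Proof of Theorem~\ref{thm2}}

The function $K(q,\cdot)$ has mean zero, and its mean square is $\frac12\sum_{n\ge1}q^{2n}/n^2\le q^2$. Hence the inner integral in \eqref{osc} is at most $\frac12\int_\T|K(q,\alpha)|\,d\alpha\le\pi q$ in absolute value. As $\partial D$ is connected, it meets $\partial B_r$ for every $r\in[1,R]$. Evaluating \eqref{osc} at such a point, where $\Psi=0$, gives
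\[
|\oPsi(r)|\le\frac1{2m}\int_1^Rq\,\rho\,d\rho\qquad\text{for }1\le r\le R.
\]
Set
\[
b:=\min\Big\{R,\sqrt{\tfrac m{m-2}}\Big\}\in(1,\sqrt3\,],\qquad\sigma:=\frac{b^2-1}2,
\]
and let $r\in[1,b]$. Since $q\le1$, we have $\int_1^bq\rho\,d\rho\le\sigma$. If $b<R$, then $\sigma=\frac1{m-2}$ and
\[
\int_b^Rq\,\rho\,d\rho\le\int_b^\infty\Big(\frac b\rho\Big)^m\rho\,d\rho=\frac{b^2}{m-2}\le3\sigma.
\]
In either case $|\oPsi|\le\frac{2\sigma}m$ on $[1,b]$. Now \eqref{mean}, \eqref{elementary} and $V\le1$ yield
\[
\lambda\sigma-\frac{(b-1)^2}2\le\oPsi(b)-\oPsi(1)\le\frac{4\sigma}m.
\]
We divide by $\sigma$ and use $(b+1)^2\ge2b^2$, which holds because $b\le\sqrt3$:
\[
\lambda\le\frac4m+\frac{b^2-1}{(b+1)^2}\le\frac4m+\frac12\Big(1-\frac1{b^2}\Big)\le\frac5m.
\]
This is the assertion of the theorem. \qed

\subsection{Patches with a monotone profile}

We now assume in addition that $m\ge50$ and $\lambda>0$, and that (a), (b) hold. These two properties are preserved by the dilation that makes $r_{min}=1$. For each $\rho\in[1,R]$ there is a unique $\beta=\beta(\rho)\in[0,\frac\pi m]$ with $\rho e^{i\beta}\in\partial D$. The set $E_\rho$ consists of the translates of $(-\beta,\beta)$ by multiples of $\frac{2\pi}m$, and $V=1-\frac{m\beta}\pi$ is increasing on $[1,R]$. The next two lemmas control the terms $\oPsi$ and $h(0)$ in \eqref{mean}.

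\begin{lemma}\label{meanbounds}
We have $\oPsi(R)\ge0$, and $\oPsi(r)\le\dfrac{\pi r^2}{m^2}V(r)$ for $1\le r\le R$.
\end{lemma}

\begin{proof}
The inner integral in \eqref{osc} equals $m\int_{\theta-\beta}^{\theta+\beta}K(q,mt)\,dt$. Hence
\[
\partial_\theta\Psi(re^{i\theta})=\frac1{2\pi}\int_1^R\big[K(q,m\theta+m\beta)-K(q,m\theta-m\beta)\big]\rho\,d\rho.
\]
The differentiation is justified because the bracket is bounded in absolute value by the integrable function $\log\frac{1+q}{1-q}=2\sum_{n\text{ odd}}\frac{q^n}n$.

Let $\theta\in[0,\frac\pi m]$. Then $\cos(m\theta+m\beta)\le\cos(m\theta-m\beta)$. Since $K(q,\alpha)=\frac12\log(1+q^2-2q\cos\alpha)$, the bracket is nonnegative. Moreover, as $nm\ge6$,
\[
\int_0^\infty q^n\rho\,d\rho=\frac{r^2}{nm+2}+\frac{r^2}{nm-2}\le\frac{9r^2}{4nm}.
\]
Consequently,
\[
0\le\partial_\theta\Psi(re^{i\theta})\le\frac{9r^2}{4\pi m}\sum_{n\text{ odd}}\frac1{n^2}=\frac{9\pi}{32}\,\frac{r^2}m\le\frac{r^2}m.
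\]
Since $\Psi$ vanishes at $\theta=\beta(r)$, it follows that
\[
\Psi(re^{i\theta})\le\Big(\frac\pi m-\beta(r)\Big)\frac{r^2}m=\frac{\pi r^2}{m^2}V(r).
\]
Since $\beta(R)=0$, it also follows that $\Psi(Re^{i\theta})\ge0$. By symmetry, $\oPsi$ is the mean of $\Psi$ over $\theta\in[0,\frac\pi m]$, so both claims are proved.
\end{proof}

\begin{lemma}\label{barrier}
We have $1\le h(0)\le1+\frac{12}m$.
\end{lemma}

\begin{proof}
The lower bound holds because $h\ge1$ on $\partial D$. For the upper bound, let $g(z):=\operatorname{Re}\,(1+z^m)^{1/3}$, with the principal branch. By (a) and (b), $D$ does not meet the rays on which $z^m\in(-\infty,-1]$. Hence $g$ is harmonic in $D$. It is continuous on $\overline D$, and $g\ge\frac12|1+z^m|^{1/3}$ because the cube root has argument in $[-\frac\pi3,\frac\pi3]$.

On $\partial D$, the concavity of $t\mapsto t^{6/m}$ and the subadditivity of $t\mapsto t^{1/3}$ give
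\[
h-1=|z|^2-1\le\frac6m\big(|z^m|^{1/3}-1\big)\le\frac6m|1+z^m|^{1/3}\le\frac{12}m\,g.
\]
By the maximum principle, $h(0)-1\le\frac{12}mg(0)=\frac{12}m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $b:=1+\frac{12}m$. To prove $R\le1+\frac{160}m$, we may assume $R>b$. We evaluate \eqref{mean} at $b$ and at $R$. Each time we use the two lemmas above, the bounds \eqref{elementary} and the monotonicity of $V$.

At $r=b$ we have $b^2-h(0)\ge\frac{12}m$ and $\pi b^2\le6$, so
\[
\frac{6\lambda}m\le\oPsi(b)+V(b)\frac{(b-1)^2}2\le\frac{\pi b^2+72}{m^2}V(b)\le\frac{78}{m^2}V(b).
\]
Thus $V(b)\ge\frac{m\lambda}{13}$. At $r=R$ we keep only the part $\rho>b$ of the integral and obtain
\[
0\le\oPsi(R)\le\frac\lambda2(R^2-1)-\frac{m\lambda}{13}\cdot\frac{(R-b)^2}4.
\]
Cancelling $\lambda>0$ and writing $\ell:=R-1$, we find
\[
\ell^2-\frac{24}m\ell\le(R-b)^2\le\frac{26}m(\ell^2+2\ell).
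\]
Therefore $\ell\le\frac{76}{m-26}\le\frac{160}m$, since $m\ge50$. This is the first assertion.

Finally, we undo the dilation. If $u$ has mean zero, then $r_{min}\le1\le r_{max}$, and so
\[
\|u\|_{L^\infty(\T)}\le r_{max}-r_{min}\le\frac{160}m\,r_{min}\le\frac{160}m.\qedhere
\]
\end{proof}

\end{document}
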